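# Minimax recovery of the slowness from noisy first-arrival times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study estimation of the slowness $f$ in the eikonal equation $|\nabla u_f|=f$ from an observation of the travel time $u_f$ in white noise on a domain in $\mathbb R^d$. Even for smooth $f$, the function $u_f$ has kinks where wave fronts collide. We impose no condition on this singular set. We show that the minimax $L_1$-rate over a Hölder ball of order $s$ is $n^{-s/(2s+2+d)}$, for every $s>0$ and $d\ge2$. For $s>4$ the same rate holds in every $L_p$, with the usual logarithmic factor if $p=\infty$. Some smoothness is necessary here: for $s<(d-1)/(d+1)$ focusing makes the pointwise rate polynomially slower. We also prove a global stability estimate with the optimal exponent $s/(s+1)$.

## 1. Introduction

Suppose that a wave front leaves a known, finite, nonempty set of sources $\Gamma\subset\mathbb R^d$, $d\ge 2$, and travels through a medium of unknown *slowness* $f>0$. It first reaches the point $x$ at time

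$$u_f(x)=\inf_\gamma\int f(\gamma(t))\,|\dot\gamma(t)|\,dt,\tag{1.1}$$

where $\gamma$ ranges over the Lipschitz curves that join $x$ to $\Gamma$. This is the viscosity solution of the *eikonal equation*

$$|\nabla u_f|=f\quad\text{on }\mathbb R^d\setminus\Gamma,\qquad u_f=0\quad\text{on }\Gamma .\tag{1.2}$$

We wish to recover $f$ on a bounded Lipschitz domain $\mathcal O$, which may or may not contain the sources. The data are

$$Y_n(\psi)=\int_{\mathcal O}u_f\,\psi+\frac1{\sqrt n}\dot{\mathbb W}(\psi),\qquad \psi\in L_2(\mathcal O),\tag{1.3}$$

for Gaussian white noise $\dot{\mathbb W}$. For given $s>0$ and $R>1$, the parameter set and minimax risk are

$$\mathcal F=\bigl\{f:\ \|f\|_{C^s(\mathbb R^d)}\le R,\ f\ge 1/R,\ f=1\text{ off }\mathcal O\bigr\},\qquad 
\mathcal R_n(p)=\inf_{\hat f}\sup_{f\in\mathcal F}\mathbb E_f\|\hat f-f\|_{L_p(\mathcal O)}.$$

Interior arrival times are the data of eikonal tomography in seismology [13] and of activation mapping in cardiology [5, 9]. Equation (1.2) is also a common test case for inversion methods [3, 7, 12]. Deckelnick, Elliott and Styles [6] analysed the discretisation of a least squares method. Yeo and Hoang [23] proved well-posedness of a posterior distribution and error bounds for its approximation. These results concern fixed data and give no rate of recovery as the noise vanishes. The closest statistical result that we know is due to Tarikere and Zhou [18]. It gives a contraction rate for boundary data in *simple* media, in which fronts neither focus nor collide. To our knowledge no rate of recovery has been proved for the model (1.3).

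The difficulty is that smoothness of $f$ does not make $u_f$ differentiable. The travel time has kinks on the cut locus, which depends on $f$ and can be very irregular. For elliptic and parabolic equations one can estimate derivatives of the solution by a linear method and then solve the equation for the coefficient [11, 21]. In (1.2) this fails, because smoothing across a kink makes an error of order one in $|\nabla u_f|$. The general theory of non-linear inverse problems [8, 16, 17] instead combines an entropy bound with a stability estimate. We prove the optimal stability estimate in Theorem 3.3. Combined with the entropy of $\mathcal F$, it gives only the rate $n^{-s/(2s+2+d+d/s)}$.

Put

$$r_n=n^{-1/(2s+2+d)},\qquad \bar r_n=(\log n/n)^{1/(2s+2+d)}.$$

Our main results hold over the full class $\mathcal F$, without geometric assumptions.

- For every $s>0$ we have $\mathcal R_n(1)\asymp r_n^s$ (Theorems 4.2 and 6.2).
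- For $s>4$ we have $\mathcal R_n(p)\asymp r_n^s$ for $1\le p<\infty$, and $\mathcal R_n(\infty)\asymp\bar r_n^s$ (Theorems 5.3 and 6.2).
- For $s<(d-1)/(d+1)$ and large $R$, the minimax risk at a single point exceeds $r_n^s$ by a power of $n$ (Theorem 6.3).

The first two rates are those for estimating the gradient of a function in $C^{s+1}$, although $u_f$ need not be in $C^1$. The third result shows that the singularities can have a real cost.

The upper bounds use linear statistics that compare the data at the two ends of short tubes. Rays end on the cut locus, but do not concentrate when they are followed back towards the source. Tubes that run backwards therefore give statistics of small variance. The right tubes depend on $f$. For the $L_1$-loss we select them from a finite library, and for the other losses we compute them from a pilot estimate.

The paper has the following structure. Section 2 reduces estimation to the construction of a library of vector fields. Section 3 collects properties of rays and proves stability. Sections 4 and 5 contain the upper bounds and Section 6 the lower bounds. Section 7 lists what remains open. Appendices A and B supply three auxiliary proofs.

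### 1.1. Notation

The norm $\|f\|_{C^s}$ is the sum of the uniform norms of the derivatives of order at most $k=\lceil s\rceil-1$ and the Hölder seminorms of order $s-k$ of the derivatives of order $k$. We write $\|\cdot\|_p$ for the norm of $L_p(\mathcal O)$, and set

$$u_*=\operatorname{dist}(\cdot,\Gamma),\qquad V_f=f^2/2,\qquad \alpha=\min(s/2,1).$$

On $\mathcal F$ the functions $V_f$ are bounded in $C^s$, and $|V_f-V_g|\asymp|f-g|$. The constants $c,C$ and those implied by $\lesssim$ and $\asymp$ depend only on $s,R,p,d,\mathcal O,\Gamma$. We always take $n$ large and bandwidths $r$ small. For a map $\Phi$, we denote by $\Phi_\#\phi$ the density of the image of the measure $\phi(y)\,dy$.

We use three standard facts [20].

- The $\varepsilon$-entropy of $\mathcal F$ in the uniform norm is $O(\varepsilon^{-d/s})$.
- The $\varepsilon$-entropy in the uniform norm of a uniformly bounded, uniformly Lipschitz class of convex functions on a ball is $O(\varepsilon^{-d/2})$. This is Bronshtein's theorem [1].
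- A centred Gaussian variable $Z$ in a separable Banach space satisfies $\Pr(\|Z\|>\mathbb E\|Z\|+t)\le e^{-t^2/(2\sigma^2)}$, where $\sigma^2$ is the supremum of the variances of linear functionals of norm one. This is Borell's inequality.

## 2. General method

Equation (1.2) holds almost everywhere. Hence, for every vector $b$,

$$b\cdot\nabla u_f-\tfrac12|b|^2=V_f-\tfrac12|b-\nabla u_f|^2 .\tag{2.1}$$

The left side is affine in $u_f$. It bounds $V_f$ from below for every $b$, with an error that is quadratic in $b-\nabla u_f$.

We shall average (2.1) against probability measures of which we know little more than the support. The following lemma, proved in Appendix A, shows that this suffices. It also takes care of the boundary and the sources. For a constant $D\ge1$, put

$$\mathcal O_r=\{x\in\mathcal O:\operatorname{dist}(x,\partial\mathcal O\cup\Gamma)>Dr\},\qquad m_h(x)=\min_{|y-x|\le Dr}|h(y)|.$$

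**Lemma 2.1.** *For every $D\ge 1$ there exists $C$ such that, for all small $r$, all $h\in C^s(\mathbb R^d)$ and $1\le p\le\infty$,*

$$\|h\|_p\le C\|m_h\|_{L_p(\mathcal O_r)}+Cr^s\|h\|_{C^s}.$$

Take $r=r_n$. Assume that $\mathcal B$ is a finite set of smooth, compactly supported vector fields on $\mathbb R^d$ such that, for a constant $C_1$:

- (a) $|b|\le C_1$ and $\operatorname{div}b\le C_1/r$, for every $b\in\mathcal B$;
- (b) $\log|\mathcal B|\le C_1r^{-d}$;
- (c) $\min_{b\in\mathcal B}\int_{\mathcal O\cap\{u_*\ge r\}}|b-\nabla u_f|^2\le C_1r^s$, for every $f\in\mathcal F$.

The bound on the divergence is one-sided, so the fields may be nearly discontinuous at the kinks.

Set $D=C_1+2$. Let $\Phi^b_t$ be the flow of $-b$, and let $\phi_x$ be the uniform density on $B(x,r)$. For $x\in\mathcal O_r$ define

$$M_bh(x)=\frac1r\int_0^r\!\!\int \phi_x(y)\,h(\Phi^b_ty)\,dy\,dt,\qquad \psi_{b,x}=\frac{\phi_x-(\Phi_r^b)_\#\phi_x}{r},$$

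$$S_b(x)=Y_n(\psi_{b,x})-\tfrac12M_b|b|^2(x).$$

Thus $M_bh(x)$ is a mean of $h$ over a tube inside $B(x,(D-1)r)$. Let $\hat f_n$ be a measurable minimiser over the compact set $\mathcal F$ of

$$\mathcal Q(g)=\max_{b\in\mathcal B}\bigl\|(S_b-M_bV_g)_+\bigr\|_{L_1(\mathcal O_r)}+\min_{b\in\mathcal B}\bigl\|(M_bV_g-S_b)_+\bigr\|_{L_1(\mathcal O_r)}.$$

The criterion asks that (2.1) hold as an inequality for all fields, and nearly as an equality for one of them. It is a one-sided relative of the minimum distance criterion of Yatracos [22].

**Proposition 2.2.** *If* (a)–(c) *hold, then, uniformly in $f\in\mathcal F$,*

$$\mathbb E_f\|\hat f_n-f\|_1\lesssim r_n^s,\qquad \Pr\nolimits_f\bigl(\|\hat f_n-f\|_1>Cr_n^s\bigr)\le1/n .$$

*Proof.* By (a) and Liouville's formula, the Jacobian of $\Phi_t^b$ is at least $e^{-C_1}$ for $0\le t\le r$. Hence the operators $(\Phi^b_t)_\#$ are uniformly bounded on $L_2$, and

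$$\int_{\mathcal O_r}M_bh\lesssim\int_{\mathcal O\cap\{u_*\ge r\}}h,\qquad h\ge0.\tag{2.2}$$

For almost every $y$ we have $u_f(y)-u_f(\Phi^b_ry)=\int_0^r(b\cdot\nabla u_f)(\Phi^b_ty)\,dt$. Therefore (2.1) gives

$$S_b=M_bV_f-\tfrac12M_b|b-\nabla u_f|^2+Z_b,\qquad Z_b(x)=n^{-1/2}\dot{\mathbb W}(\psi_{b,x}).\tag{2.3}$$

Since $\|\psi_{b,x}\|_2\lesssim r^{-1-d/2}$ and $nr^{2s+2+d}=1$, we have $\mathbb E\|Z_b\|_{L_1(\mathcal O_r)}\lesssim r^s$. For a function $\zeta$ on $\mathcal O_r$ with $|\zeta|\le1$,

$$\int\zeta(x)\psi_{b,x}\,dx=r^{-1}\bigl(I-(\Phi^b_r)_\#\bigr)(\zeta*\phi_0),$$

which has $L_2$-norm $O(1/r)$. Put $N=\max_b\|Z_b\|_{L_1(\mathcal O_r)}$. Borell's inequality, (b) and the identity $nr^{2s+2}=r^{-d}$ yield

$$\Pr(N>Cr^s+t)\le e^{-cnr^2t^2},\qquad t>0.\tag{2.4}$$

Let $b_0$ attain the minimum in (c). By (2.2) and (2.3),

$$\mathcal Q(\hat f_n)\le\mathcal Q(f)\le2N+Cr^s .$$

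Let $b_1$ attain the minimum in the second term of $\mathcal Q(\hat f_n)$, and put $h=V_{\hat f_n}-V_f$. By (2.3),

$$M_{b_1}h\le M_{b_1}V_{\hat f_n}-S_{b_1}+Z_{b_1},$$

$$-M_{b_0}h=S_{b_0}-M_{b_0}V_{\hat f_n}+\tfrac12M_{b_0}|b_0-\nabla u_f|^2-Z_{b_0}.$$

If $m_h(x)>0$, then $h$ has constant sign on $B(x,Dr)$. Thus $m_h\le(M_{b_1}h)_++(-M_{b_0}h)_+$, and

$$\|m_h\|_{L_1(\mathcal O_r)}\le\mathcal Q(\hat f_n)+2N+Cr^s\lesssim N+r^s .$$

Now apply Lemma 2.1 and (2.4). ∎

## 3. Rays and stability

We first recall the variational description of $u_f$ (see [2]). The *action* of a curve $\gamma:[0,\tau]\to\mathbb R^d$ is

$$A_f(\gamma)=\int_0^\tau\bigl(\tfrac12|\dot\gamma|^2+V_f(\gamma)\bigr)dt .$$

Since $f|v|\le\frac12|v|^2+V_f$, with equality if $|v|=f$, formula (1.1) shows that

$$u_f(\gamma(0))-u_f(\gamma(\tau))\le A_f(\gamma).\tag{3.1}$$

For every $x\notin\Gamma$ there is a curve from $x$ to $\Gamma$ that gives equality in (3.1), and then also on every subinterval. We call it an *$f$-ray from $x$*. Thus our rays run backwards, towards the source. A ray satisfies

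$$|\dot\gamma|=f(\gamma),\qquad u_f(x)=\int_0^\tau f^2(\gamma)\,dt,\qquad u_*(x)/R\le\tau\le R^3u_*(x).$$

If $s>1$, it solves $\ddot\gamma=\nabla V_f(\gamma)$, and $\dot\gamma(0)=-\nabla u_f(x)$ whenever this gradient exists. The function $u_f$ is $R$-Lipschitz. Rays have Euclidean length at most $R^2u_*(x)$, so that

$$|u_f-u_g|\le R^2\|f-g\|_\infty\,u_* .\tag{3.2}$$

The next two lemmas are quantitative forms of the classical semiconcavity of $u_f$.

**Lemma 3.1.** *Let $f\in\mathcal F$ and $0<T\le\min(1,u_*(x)/R)$. There exists a vector $\nu$ such that*

$$u_f(x+z)\le u_f(x)+\nu\cdot z+\frac{|z|^2}{2T}+CT|z|^{2\alpha},\qquad z\in\mathbb R^d .$$

*If $s\ge2$, we may take $\nu=-\dot\gamma(0)$, for any $f$-ray $\gamma$ from $x$.*

*Proof.* Apply (3.1) to the curve $\gamma(t)+(1-t/T)_+z$. Its action exceeds $u_f(x)$ by

$$\frac{\gamma(0)-\gamma(T)}T\cdot z+\frac{|z|^2}{2T}+\int_0^T\Bigl[V_f\bigl(\gamma+(1-t/T)z\bigr)-V_f(\gamma)\Bigr]dt .$$

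If $s\le1$, the integral is $O(T|z|^s)$. If $s>1$, it equals $z\cdot\int_0^T(1-t/T)\ddot\gamma\,dt+O(T|z|^{2\alpha})$. Partial integration then shows that the linear terms add up to $-\dot\gamma(0)\cdot z$. ∎

For $s\ge2$, the ray from a point $y$ at which $u_f$ is differentiable is unique. We denote it by $\gamma_y$.

**Lemma 3.2.** *Let $s\ge2$. If $u_f$ is differentiable at $y$ and $y'$, and $u_*\ge(2R+1)r$ at both points, then*

$$|\gamma_y(t)-\gamma_{y'}(t)|\ge c|y-y'|,\qquad 0\le t\le2r.$$

*Proof.* Up to time $2r$ both rays stay in $\{u_*\ge r\}$. Apply Lemma 3.1 with $T=r/R$ at each of $\gamma_y(t)$ and $\gamma_{y'}(t)$, and evaluate at the other point. Adding the two inequalities gives

$$(\dot\gamma_y-\dot\gamma_{y'})\cdot(\gamma_y-\gamma_{y'})\ge-\frac Cr\,|\gamma_y-\gamma_{y'}|^2 .$$

The claim follows by Gronwall's inequality. ∎

A map $T$ with $|Ty-Ty'|\ge c|y-y'|$ has a Lipschitz inverse. Consequently,

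$$\int h(Ty)\,dy\le c^{-d}\int h,\qquad h\ge0.\tag{3.3}$$

**Theorem 3.3.** *For every $s>0$ and $1\le p\le\infty$,*

$$\|f-g\|_p\le C\|u_f-u_g\|_p^{s/(s+1)},\qquad f,g\in\mathcal F .$$

*Proof.* We claim that, for $D$ large and almost every $y\in\mathcal O_r$, there is a curve $\pi_y:[0,r]\to B(y,Dr)$ that starts at $y$ and whose endpoint $T_fy$ satisfies

$$A_f(\pi_y)\le u_f(y)-u_f(T_fy)+Cr^{1+s},\qquad |T_fy-T_fy'|\ge c|y-y'|.\tag{3.4}$$

For $s\ge2$ we take $\pi_y=\gamma_y$ and use Lemma 3.2.

For $s<2$, let $z(y)$ minimise $z\mapsto u_f(z)+Q(y,z)$, where

$$Q(y,z)=\frac{|y-z|^2}{4r}+r\bigl(V_f(y)+V_f(z)\bigr).$$

Comparison with $z=y$ gives $|z(y)-y|\lesssim r$. Adding the minimality inequalities at $y$ and $y'$ gives $(z(y)-z(y'))\cdot(y-y')\ge0$. As in Minty's parametrisation of monotone maps [15], the midpoint $T_fy=(y+z(y))/2$ then satisfies the second part of (3.4), with $c=1/2$.

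Let $\gamma$ be a ray from $y$. The function $V_f\circ\gamma$ is bounded in $C^s$, so Jensen's inequality and the trapezoidal rule give

$$Q(y,\gamma(2r))\le A_f(\gamma|_{[0,2r]})+Cr^{1+s}.$$

Therefore $u_f(z(y))+Q(y,z(y))\le u_f(y)+Cr^{1+s}$. The straight segment from $y$ to $z(y)$, traversed in time $2r$, has action $Q(y,z(y))+O(r^{1+s})$. Applying (3.1) to its second half, we see that its first half $\pi_y$ satisfies (3.4).

Now put $h=V_f-V_g$ and $w=u_f-u_g$. Combining (3.4) with (3.1) for $g$ gives

$$\int_0^rh(\pi_y(t))\,dt\le w(y)-w(T_fy)+Cr^{1+s}.$$

The same holds with $f$ and $g$ exchanged. Hence

$$m_h\le r^{-1}\bigl(|w|+|w\circ T_f|+|w\circ T_g|\bigr)+Cr^s\quad\text{almost everywhere on }\mathcal O_r .$$

By (3.3) and Lemma 2.1, $\|h\|_p\lesssim\|w\|_p/r+r^s$ for all small $r$. If $\|w\|_p$ is small, choose $r=\|w\|_p^{1/(s+1)}$. Otherwise the assertion is trivial. ∎

## 4. Recovery in $L_1$ for arbitrary smoothness

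It remains to construct the library $\mathcal B$. We start on a single ball.

**Lemma 4.1.** *Let $B=B(x_B,\rho)$, where $\rho\le1$ and $4\rho\le u_*(x_B)\lesssim\rho$, and let $0<a\le1$. There is a set $\mathcal V$ of smooth functions $v$ on $B$ such that*

$$\log|\mathcal V|\lesssim a^{-d},\qquad |\nabla v|\le C,\qquad \Delta v\le Ca^{\alpha-1}/\rho,$$

*and $\min_{v\in\mathcal V}\int_B|\nabla v-\nabla u_f|^2\lesssim\rho^da^s$ for every $f\in\mathcal F$.*

*Proof.* Write $B_j=B(0,j)$ and $U_f(y)=u_f(x_B+\rho y)/\rho$. These functions are uniformly bounded and $R$-Lipschitz on $B_3$. Apply Lemma 3.1 with $T=\rho a^{1-\alpha}/R$, and use $|z|^{2\alpha}\le a^{2\alpha}+a^{2\alpha-2}|z|^2$. For $y\in B_3$ this gives

$$U_f(y+z)\le U_f(y)+\nu_y\cdot z+\Lambda_a|z|^2+Ca^{1+\alpha},\qquad \Lambda_a=Ca^{\alpha-1}\ge1.\tag{4.1}$$

The last term is absent if $s\ge2$.

We use a familiar energy inequality (compare [4]). If $v_1,v_2$ are $C$-Lipschitz on $B_2$ and $v_i-\Lambda|\cdot|^2$ is concave, for some $\Lambda\ge1$, then

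$$\int_{B_1}|\nabla(v_1-v_2)|^2\lesssim\Lambda\,\|v_1-v_2\|_{L_\infty(B_2)}.\tag{4.2}$$

By mollification it suffices to verify this for smooth functions. For a cut-off function $\zeta\ge0$ we have $\int\zeta|\Delta v_i|\le\int\zeta(4d\Lambda-\Delta v_i)\lesssim\Lambda$. One partial integration in $\int\zeta|\nabla(v_1-v_2)|^2$ then gives (4.2).

*Case $s\ge2$.* By (4.1), the function $U_f-C|\cdot|^2$ is concave on $B_3$. Let $g$ range over an $a^s$-net of $\mathcal F$, of log-cardinality $O(a^{-d})$. By (3.2) and (4.2), for every $f$ one of the functions $U_g$ satisfies $\int_{B_1}|\nabla U_f-\nabla U_g|^2\lesssim a^s$.

*Case $s<2$.* Define

$$U_f^a(x)=\inf_{y\in B_3}\bigl[U_f(y)+\nu_y\cdot(x-y)+\Lambda_a|x-y|^2\bigr].$$

Then $U_f^a-\Lambda_a|\cdot|^2$ is concave, and $U_f-Ca^{1+\alpha}\le U_f^a\le U_f$ on $B_3$. At a point $x\in B_2$ of differentiability, a step of length $a$ against the gradient shows that

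$$a|\nabla U^a_f(x)|\le Ra+Ca^{1+\alpha}+\Lambda_aa^2 .$$

Thus $U_f^a$ is $C$-Lipschitz on $B_2$. By (4.2),

$$\int_{B_1}|\nabla U_f^a-\nabla U_f^{a/2}|^2\lesssim a^{\alpha-1}a^{1+\alpha}=a^s .$$

Since $U^a_f\to U_f$ uniformly as $a\to0$, summing the $L_2$-norms over $a,a/2,a/4,\dots$ gives $\int_{B_1}|\nabla U_f^a-\nabla U_f|^2\lesssim a^s$.

The functions $|\cdot|^2-U_f^a/\Lambda_a$ are convex, uniformly bounded and uniformly Lipschitz on $B_2$. By Bronshtein's theorem they have an $a^2$-net of log-cardinality $O(a^{-d})$, which we take within this class. So for every $f$ some member $U_g^a$ of the corresponding finite set is within $\Lambda_aa^2\lesssim a^{1+\alpha}$ of $U_f^a$. By (4.2), $\int_{B_1}|\nabla U_g^a-\nabla U_f^a|^2\lesssim a^s$.

In both cases, mollify the finitely many selected functions at a sufficiently small scale and undo the rescaling. ∎

**Theorem 4.2.** *For every $s>0$ there is a library $\mathcal B$ that satisfies* (a)–(c). *Consequently $\mathcal R_n(1)\lesssim n^{-s/(2s+2+d)}$.*

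*Proof.* Put $E=\overline{\mathcal O}\cap\{u_*\ge r\}$. Take a Whitney cover of $E$ by balls $B(x_k,\rho_k)$, with $x_k\in E$ and $\rho_k=c\,u_*(x_k)$, for $c$ so small that Lemma 4.1 applies. As $\Gamma$ is finite, each dyadic interval contains a bounded number of the radii. Take smooth $\chi_k\ge0$, supported in these balls, with $|\nabla\chi_k|\lesssim1/\rho_k$ and $\sum_k\chi_k\le1$, with equality on $E$.

Set $\beta=1$ if $s<2$, and $\beta=1/s$ otherwise. Apply Lemma 4.1 on the $k$th ball with $a_k=\min(1,r\rho_k^{-\beta})$. Let $\mathcal B$ consist of all fields

$$b=\sum_k\chi_k\nabla v_k,\qquad v_k\in\mathcal V_k .$$

In both cases $a_k^{\alpha-1}/\rho_k\lesssim1/r$. Also $\sum_k|\nabla\chi_k|\lesssim1/r$, and (a) follows. Condition (b) holds because

$$\sum_ka_k^{-d}\le\sum_k\bigl(1+r^{-d}\rho_k^{\beta d}\bigr)\lesssim r^{-d}.$$

Finally $\beta s<d$, so by convexity the minimum in (c) is at most a multiple of $\sum_k\rho_k^da_k^s\le r^s\sum_k\rho_k^{d-\beta s}\lesssim r^s$. ∎

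## 5. Recovery in $L_p$ for smooth media

For stronger losses we improve a pilot $g\in\mathcal F$ by a Newton step along its rays. Let

$$\eta=\|V_f-V_g\|_\infty+\|\nabla(V_f-V_g)\|_\infty .$$

However small $\eta$ is, $\nabla u_f$ and $\nabla u_g$ may differ by order one near the cut locus. The next lemma shows that they are close a short distance back along a ray. Its proof adapts the corner-cutting argument of Mather [14] to two different media.

**Lemma 5.1.** *Let $s\ge2$. Let $\gamma$ be a $g$-ray, and let $y=\gamma(t)\in\mathcal O$, where $t\ge r$ and $u_*(y)\ge r$. If $u_f$ is differentiable at $y$, then*

$$|\nabla u_f(y)+\dot\gamma(t)|\lesssim\eta/r .$$

*Proof.* Let $\gamma_1=\gamma(t+\cdot)$, of duration $\tau_1$, and let $\sigma$ be the $f$-ray from $y$, of duration $\tau_2$. Put $v=\dot\gamma(t)-\dot\sigma(0)$. We must bound $\theta=|v|$.

Continue both curves as solutions of their differential equations. By Gronwall's inequality, $|\gamma_1-\sigma|\lesssim\theta+\eta$ up to time $\max(\tau_1,\tau_2)\le C$. By (3.2), the integrals

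$$\int_0^{\tau_1}g^2(\gamma_1)=u_g(y)\qquad\text{and}\qquad\int_0^{\tau_2}f^2(\sigma)=u_f(y)$$

differ by $O(\eta)$. Since $f,g\ge1/R$, it follows that $|\tau_1-\tau_2|\lesssim\theta+\eta$. Put $h=V_f-V_g$. The inequality $A_f(\sigma)\le A_f(\gamma_1)$ gives

$$A_g(\sigma)-A_g(\gamma_1)\le\int_0^{\tau_1}h(\gamma_1)-\int_0^{\tau_2}h(\sigma)\lesssim\eta(\theta+\eta).$$

Let $\pi$ be the curve $\gamma|_{[0,t]}$ followed by $\sigma$. It joins $\gamma(0)$ to $\Gamma$, and $A_g(\pi)\le u_g(\gamma(0))+C\eta(\theta+\eta)$.

Put $a=r/R\le\min(t,\tau_2)$, and let $\varphi$ be the tent function with support $[t-a,t+a]$ and $\varphi(t)=1$. On either side of $t$ we have $|\ddot\pi-\nabla V_g(\pi)|\le\eta$. Hence Taylor expansion and partial integration give

$$A_g(\pi+\varphi z)\le A_g(\pi)+v\cdot z+a\eta|z|+C|z|^2/a .$$

The left side is at least $u_g(\gamma(0))$. Choosing $z=-av/(2C)$ yields $a\theta^2\lesssim\eta(\theta+\eta)$, and so $\theta\lesssim\eta/a$. ∎

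Take $D=2R+2$ and write $\Phi_ty=\gamma_y(t)$ for the $g$-rays. Let $k$ be a smooth kernel supported in $(1,2)$, and $K$ a smooth kernel supported in the unit ball of $\mathbb R^d$. Both are to have integral one and vanishing moments of all orders strictly between $0$ and $s$. Put $k_r=k(\cdot/r)/r$ and $K_{r,x}=r^{-d}K((\cdot-x)/r)$. For $x\in\mathcal O_r$ define

$$\psi_x=\int k_r'(t)\,(\Phi_t)_\#K_{r,x}\,dt,\qquad \tilde V(x)=Y_n(\psi_x)-V_g(x).$$

The updated estimator $g^+$ is a minimiser of $\|V_{g^+}-\tilde V\|_{L_p(\mathcal O_r)}$ over $\mathcal F$.

**Proposition 5.2.** *Let $s\ge2$, $r\ge r_n$, and fix $g\in\mathcal F$. Then*

$$\|g^+-f\|_p\lesssim r^s+\eta^2/r^2+\|Z\|_{L_p(\mathcal O_r)},\qquad Z(x)=n^{-1/2}\dot{\mathbb W}(\psi_x).$$

*For $p<\infty$ the last term has expectation $O((nr^{2+d})^{-1/2})$. For $p=\infty$ it is at most $C(\log n/(nr^{2+d}))^{1/2}$ with probability at least $1-1/n$.*

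*Proof.* By Lemma 3.2 and (3.3), $u_f$ is differentiable at $\gamma_y(t)$ for almost every $(y,t)$. Apply (2.1) with $b=-\dot\gamma_y(t)$, noting that $\frac12|b|^2=V_g(\gamma_y(t))$. Together with Lemma 5.1 this gives

$$-\frac d{dt}u_f(\gamma_y(t))=(V_f+V_g)(\gamma_y(t))+O(\eta^2/r^2),\qquad r\le t\le2r.$$

The rays are bounded in $C^{s+1}$, so the first term on the right is bounded in $C^s$ as a function of $t$. By partial integration and the moment conditions on $k$,

$$\int k_r'(t)\,u_f(\gamma_y(t))\,dt=(V_f+V_g)(y)+O(r^s+\eta^2/r^2).$$

Integration against $K_{r,x}$ shows that $\tilde V=V_f+Z+O(r^s+\eta^2/r^2)$, uniformly on $\mathcal O_r$. By the definition of $g^+$, we have $\|V_{g^+}-V_f\|_{L_p(\mathcal O_r)}\le2\|\tilde V-V_f\|_{L_p(\mathcal O_r)}$. Lemma 2.1 now gives the first assertion.

By (3.3) and duality, the operators $(\Phi_t)_\#$ are uniformly bounded on $L_2$. Hence

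$$\|\psi_x\|_2\lesssim r^{-1-d/2},\qquad \|\psi_x-\psi_{x'}\|_2\lesssim r^{-2-d/2}|x-x'| .$$

The bound for $p<\infty$ follows from Fubini's theorem. The bound for $p=\infty$ follows from Dudley's entropy bound and Borell's inequality. ∎

**Theorem 5.3.** *If $s>4$, then $\mathcal R_n(p)\lesssim n^{-s/(2s+2+d)}$ for $1\le p<\infty$, and $\mathcal R_n(\infty)\lesssim(\log n/n)^{s/(2s+2+d)}$.*

*Proof.* Put $q=(2s-2)/(s+2)$, which exceeds 1 because $s>4$. Fix $m\in\mathbb N$ with $q^m>d+1$. By adding independent noise we split $Y_n$ into $m+2$ independent observations of the form (1.3), with $n/(m+2)$ in place of $n$. This affects only the constants.

Let $g_0$ be the estimator of Proposition 2.2, based on the first observation and the library of Theorem 4.2. The function $g_0-f$ is Lipschitz and vanishes off $\mathcal O$. Therefore, with probability $1-O(1/n)$,

$$\|g_0-f\|_\infty\lesssim\|g_0-f\|_1^{1/(d+1)}\lesssim\rho_0^s,\qquad \rho_0=r_n^{1/(d+1)}.$$

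Set $\rho_{j+1}=\max(\rho_j^q,\bar r_n)$. Let $g_{j+1}=g_j^+$, computed from a new observation with $r=\rho_{j+1}$ and $p=\infty$.

Suppose that $\|g_j-f\|_\infty\lesssim\rho_j^s$. Interpolation between $C^0$ and $C^s$ gives $\eta\lesssim\rho_j^{s-1}$. Hence

$$\eta^2/r^2\lesssim r^s\qquad\text{whenever }r\ge\rho_j^q.\tag{5.1}$$

Proposition 5.2, applied conditionally on $g_j$, shows that $\|g_{j+1}-f\|_\infty\lesssim\rho_{j+1}^s$ outside a further event of probability $O(1/n)$. As $\rho_m=\bar r_n$ and the loss is bounded, $g_m$ attains the rate for $p=\infty$.

For $p<\infty$, make one more step with $r=r_n$. Since $r_n\ge\bar r_n^q$, inequality (5.1) applies again. The auxiliary randomisation can be removed by taking the conditional expectation given $Y_n$. ∎

## 6. Lower bounds

We construct alternatives by prescribing the travel time and reading off the slowness. Call $u$ *admissible* if it is Lipschitz, equals $u_*$ off a compact subset of $\mathcal O\setminus\Gamma$, and is locally semiconcave on $\mathbb R^d\setminus\Gamma$. The last condition means that $u$ is locally the sum of a concave and a quadratic function. The following lemma is a version of the standard uniqueness theorem for (1.2). Appendix B contains a short proof.

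**Lemma 6.1.** *If $u$ is admissible and $|\nabla u|=f$ almost everywhere, for some $f\in\mathcal F$, then $u=u_f$.*

### 6.1. Smooth perturbations

**Theorem 6.2.** *For every $s>0$ and $1\le p\le\infty$ we have $\mathcal R_n(p)\gtrsim r_n^s$. Moreover $\mathcal R_n(\infty)\gtrsim\bar r_n^s$. The exponent in Theorem 3.3 cannot be increased.*

*Proof.* Choose a closed ball in $\mathcal O\setminus\Gamma$ on which the nearest source is unique, so that $u_*$ is smooth there. It contains $J\asymp r^{-d}$ disjoint balls $B(x_j,r)$. For a nonzero $\varphi\in C_c^\infty(B(0,1))$ and $\omega\in\{0,1\}^J$, put

$$w_j=\varepsilon r^{s+1}\varphi\Bigl(\frac{\cdot-x_j}r\Bigr),\qquad u_\omega=u_*+\sum_j\omega_jw_j,\qquad f_\omega=|\nabla u_\omega| .$$

Then $\|f_\omega-1\|_{C^s}\lesssim\varepsilon$. For small fixed $\varepsilon$ we therefore have $f_\omega\in\mathcal F$, and $u_{f_\omega}=u_\omega$ by Lemma 6.1. On $B(x_j,r)$,

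$$f_\omega-1=\omega_j\nabla u_*(x_j)\cdot\nabla w_j+o(r^s).$$

Since $\min_{|e|=1}\int|e\cdot\nabla\varphi|>0$, changing $\omega_j$ changes $f_\omega$ on this ball by order $\varepsilon r^{s+d}$ in $L_1$, and by order $\varepsilon r^s$ in the uniform norm. The corresponding Kullback–Leibler divergence is $n\|w_j\|_2^2/2\asymp\varepsilon^2nr^{2s+2+d}$.

Assouad's lemma [19, Chapter 2] with $r=r_n$ gives the bound for $p=1$, and hence for all $p$. Fano's lemma [19, Chapter 2], applied with $r=\bar r_n$ to the $J$ unit vectors $\omega$, gives the bound for $p=\infty$. Finally, for $\omega=(1,\dots,1)$ we have $\|f_\omega-1\|_p\asymp r^s$ and $\|u_\omega-u_*\|_p\asymp r^{s+1}$. ∎

### 6.2. Perturbations at a focus

Near a perfect focus the travel time is a round cone. A rough medium can turn this into a cone with many facets. The slowness at the tip is unchanged, but the average slope of the cone is smaller. If the facets are random, the data cannot distinguish this from a faster medium at the tip. We prove this by the chi-square method for mixtures [10].

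**Theorem 6.3.** *Let $0<s<(d-1)/(d+1)$, and let $x_0\in\mathcal O\setminus\Gamma$ have a unique nearest source. There exists $R_0$ such that, for $R\ge R_0$,*

$$\inf_{\hat T}\sup_{f\in\mathcal F}\mathbb E_f|\hat T-f(x_0)|\gtrsim n^{-s/(2s+2+d+\kappa)},\qquad \kappa=\frac{s\,\bigl(d-1-(d+1)s\bigr)}{4(1+s)}>0 .$$

*Here $R_0$ and the implied constant may depend on $x_0$.*

*Proof.* Take $x_0=0$. By Lemma B.1 there is an admissible $u_0$ that equals a constant minus $|x|$ near $0$, and for which $f_0=|\nabla u_0|$ is positive and Lipschitz. Define $r,\delta,\theta,\rho$ by

$$nr^{2s+2+d+\kappa}=1,\qquad \delta=r^s=1-\cos\theta,\qquad \rho^{1+s}=r^{1+s-s^2/2}.$$

Then $\theta^2\asymp\delta$ and $r\ll\rho\ll1$. The constants in steps (i)–(iv) do not depend on $R$.

(i) *One facet.* For a unit vector $\xi$ and $\ell>0$, put

$$G(x)=\min_{0\le\lambda\le\ell}\bigl(|x-\lambda\xi|+\lambda\cos\theta\bigr),\qquad w_{\xi,\ell}(x)=|x|-G(x).$$

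The function $G$ is convex, being a partial minimum of a jointly convex function. At a point off the segment $[0,\ell\xi]$ it is touched from above by $|\cdot-\lambda\xi|+\lambda\cos\theta$, for the minimising $\lambda$. So it is differentiable there, with $|\nabla G|=1$. The triangle inequality gives

$$0\le w_{\xi,\ell}(x)\le\delta\min(|x|,\ell).$$

Let $\vartheta$ be the angle between $x$ and $\xi$. If $\vartheta\ge\theta$, then $|x-\lambda\xi|\ge|x|-\lambda\cos\theta$, and hence $w_{\xi,\ell}(x)=0$.

If $\vartheta<\theta$, let $\nu$ be the unit vector at angle $\theta$ to $\xi$, in a half-plane that is bounded by $\mathbb R\xi$ and contains $x$. Then $|x-\lambda\xi|+\lambda\cos\theta\ge\nu\cdot x$, with equality at $\lambda=|x|\sin(\theta-\vartheta)/\sin\theta\le|x|$. Thus

$$w_{\xi,\ell}(x)=|x|\bigl(1-\cos(\theta-\vartheta)\bigr),\qquad |x|\le\ell,\ \vartheta\le\theta.\tag{6.1}$$

On $\{|x|>2\ell\}$ the function $w_{\xi,\ell}$ is $C^{1,1}$, and

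$$|\nabla w_{\xi,\ell}|\lesssim\ell\theta/|x|,\qquad |\nabla^2w_{\xi,\ell}|\lesssim1/|x|.\tag{6.2}$$

The first bound holds because, for $\vartheta\le\theta$, the angle between $x$ and $x-\lambda\xi$ is $O(\ell\theta/|x|)$. The second holds because $G$ is convex and the functions that touch it from above have Hessian at most $2/|x|$.

(ii) *Random facets.* Take a Poisson process on the unit sphere with constant intensity $\theta^{1-d}$. Delete every point that has another point within angular distance $3\theta$, and call the resulting Matérn hard-core process $\Xi$. Attach independent marks $\ell_\xi$, uniform on $[r,2r]$. Let $\chi$ be a smooth radial cut-off at scale $\rho$, equal to 1 for $|x|\le\rho/2$ and to 0 for $|x|\ge\rho$. Put

$$W=\sum_{\xi\in\Xi}w_{\xi,\ell_\xi},\qquad u=u_0+\chi W,\qquad f=|\nabla u| .$$

The terms of $W$ are supported in cones that meet only at the origin. Thus $|x|-W$ is locally convex off the origin. As it is continuous and $d\ge2$, it is convex. Together with (6.2) this shows that $u$ is admissible. Moreover $f=1$ almost everywhere on $B(0,\rho/2)$, and $f=f_0$ off $B(0,\rho)$.

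Write $e=x/|x|$ and $\chi'$ for the radial derivative. The identity $|e-\nabla W|=1$ gives $2e\cdot\nabla W=|\nabla W|^2$. Hence, on the shell $\rho/2\le|x|\le\rho$,

$$f^2-1=-2\chi'W-\chi|\nabla W|^2+|\nabla(\chi W)|^2 .$$

By (6.2) and the bound $W\le2\delta r$, we find $|f-1|\lesssim r\theta^2/\rho$ and $|\nabla f|\lesssim r\theta/\rho^2$ on the shell. So the continuous version of $f-f_0$ tends to zero uniformly, and its Hölder seminorm of order $s$ is at most a multiple of

$$(r\theta^2/\rho)^{1-s}(r\theta/\rho^2)^s=r\theta^{2-s}\rho^{-1-s}\asymp1 .$$

For $R$ large, every realisation therefore satisfies $f\in\mathcal F$, $u=u_f$ and $f(0)=1$.

(iii) *The mean.* By rotation invariance, neither $\bar W(t)=\mathbb EW(te)$ nor $H(t)=\mathbb E\sum_{\xi\in\Xi}w_{\xi,1}(te)$ depends on the unit vector $e$. The function $H$ is concave and $0\le H(t)\le\delta t$, so that $0\le H'\le\delta$. By (6.1) it is linear on $[0,1]$. Its slope there is at least $c\delta$, because $\Xi$ has a point within angle $\theta/2$ of $e$ with probability bounded away from zero.

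Since $w_{\xi,\ell}(x)=\ell\,w_{\xi,1}(x/\ell)$,

$$\bar W'(t)=\frac1r\int_r^{2r}H'(t/\ell)\,d\ell=\frac tr\int_{t/(2r)}^{t/r}\frac{H'(\sigma)}{\sigma^2}\,d\sigma .$$

Thus $0\le\bar W'\le\delta$, and $\bar W'$ is constant and at least $c\delta$ on $[0,r]$. The second expression shows that $|\bar W''|\lesssim\delta/r$.

It follows that $\bar u=\mathbb Eu$ is admissible. The function $\bar f=|\nabla\bar u|$ equals $1-(\chi\bar W)'$ on $B(0,\rho)$, and $f_0$ elsewhere. The difference $\bar f-f_0$ is $O(\delta)$, with Lipschitz constant $O(\delta/r)$. As $\delta=r^s$, for $R$ large we have

$$\bar f\in\mathcal F,\qquad \bar u=u_{\bar f},\qquad \bar f(0)\le1-c\delta .$$

(iv) *Testing.* Let $P_0$ be the law of $Y_n$ under $\bar f$, and let $P_1$ be the mixture of its laws under the random $f$. For an independent copy $u'$ of $u$,

$$\int\Bigl(\frac{dP_1}{dP_0}\Bigr)^2dP_0=\mathbb E\exp\Bigl(n\int(u-\bar u)(u'-\bar u)\Bigr).$$

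Partition the sphere into $O(\theta^{1-d})$ cells of diameter at most $\theta$. Write the exponent as $\sum_jX_j$, where $X_j$ is the contribution of the sector over the $j$th cell. Then

$$\mathbb EX_j=0,\qquad |X_j|\lesssim n\delta^2r^2\rho^d\theta^{d-1}.$$

The variable $X_j$ depends only on the marked Poisson points within $4\theta$ of its cell. The cells can therefore be divided into a bounded number of groups, within each of which the $X_j$ are independent. Apply Hölder's inequality across the groups and Hoeffding's lemma within them. This gives

$$\log\mathbb Ee^{\sum_jX_j}\lesssim\bigl(n\delta^2r^2\rho^d\theta^{(d-1)/2}\bigr)^2\asymp\bigl(nr^{2s+2+d+\kappa}\bigr)^2=1,$$

because $\kappa=s(d-1)/4-ds^2/(2+2s)$.

If the integral of $(dP_1/dP_0)^2$ is at most $C$, then the two error probabilities of any test add up to at least $1/(2C)$ [19, Chapter 2]. The values of the slowness at $0$ under the two hypotheses differ by at least $c\delta$. Hence the minimax risk is at least a multiple of $\delta=r^s$. ∎

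## 7. Discussion

We have determined the minimax rate for the slowness in $L_1$ at every smoothness level, and in every $L_p$ for $s>4$. In these cases colliding fronts and caustics do not affect the rate. They do affect it at a focus of a rough medium.

We have not determined the rate for $p>1$ and $s\le4$. Theorem 6.3 shows that the uniform rate changes somewhere in this range, but we do not claim that either of the thresholds $4$ and $(d-1)/(d+1)$ is sharp, nor that the exponent $\kappa$ is. Our estimators use the values of $s$ and $R$, and we have not studied their computational cost. It is also open whether the Gaussian priors in common use for this problem attain the rates found here.

## Appendix A. Complements for the general method

*Proof of Lemma 2.1.* The domain is Lipschitz and $\Gamma$ is finite. So there is $c_0>0$ such that every ball $B$ with centre in $\mathcal O$ and small radius $a$ contains a ball $B'$ of radius $c_0a$ whose double lies in $B\cap\mathcal O\setminus\Gamma$. Write $\langle\cdot\rangle$ for the average over $B'$. By equivalence of norms, every polynomial $P$ of degree less than $s$ satisfies

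$$\sup_B|P|+a\sup_B|\nabla P|\le C_0\langle|P|\rangle .$$

Choose $a=Dr\max(2/c_0,2C_0)$. Then $B'\subset\mathcal O_r$, and $B(x,Dr)\subset B$ for $x\in B'$. Let $P$ be the Taylor polynomial of $h$ at the centre of $B$, so that $|h-P|\le\varepsilon:=Cr^s\|h\|_{C^s}$ on $B$. For $x\in B'$,

$$|P(x)|\le m_h(x)+\varepsilon+Dr\sup_B|\nabla P|\le m_h(x)+\varepsilon+\tfrac12\langle|P|\rangle .$$

Averaging over $B'$ gives $\langle|P|\rangle\le2\langle m_h\rangle+2\varepsilon$. Hence $\sup_B|h|\lesssim\langle m_h\rangle+\varepsilon$. Cover $\mathcal O$ by such balls with bounded overlap, apply Jensen's inequality on each $B'$, and sum. ∎

## Appendix B. Complements for the lower bounds

*Proof of Lemma 6.1.* Since $f$ is continuous, mollification shows that the increment of $u$ along any curve is at most $\int f(\gamma)|\dot\gamma|$. Hence $u\le u_f$.

For the converse fix $0<\lambda<1$. The difference $u_f-u_*$ is bounded above, so $\lambda u_f-u$ attains its maximum at some point $x$. Suppose that $x\notin\Gamma$. Let $\nu$ be a limit of gradients of $u$ at points that tend to $x$ and at which $|\nabla u|=f$. Then $|\nu|=f(x)$, and by semiconcavity

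$$u(x-t\nu)\le u(x)-tf(x)^2+O(t^2),\qquad t\downarrow0 .$$

On the other hand, $u_f(x-t\nu)\ge u_f(x)-tf(x)^2+o(t)$. This contradicts the maximality of $x$. Thus $x\in\Gamma$ and $\lambda u_f\le u$. Let $\lambda\uparrow1$. ∎

**Lemma B.1.** *If $x_0\in\mathcal O\setminus\Gamma$ has a unique nearest source $x_*$, then there is an admissible $u_0$ that equals a constant minus $|x-x_0|$ near $x_0$, and for which $|\nabla u_0|$ agrees almost everywhere with a positive Lipschitz function.*

*Proof.* Let $z=|x-x_*|$ and $z_0=|x_0-x_*|$. Let $\varphi$ be the angle between $x-x_*$ and $x_0-x_*$. Put

$$u_1=u_*+k(z)\,(1-\varphi/\varphi_0)_+^2 .$$

Here $k\ge0$ is smooth, with $k(z_0)>0$, $k'(z_0)=-1$ and $k''(z_0)<0$. We choose $\varphi_0$ and the support of $k$ so small that the added term is supported in a compact neighbourhood of $x_0$ within $\mathcal O\setminus\Gamma$ on which $u_*=z$.

The radial and angular derivatives of $u_1$ do not vanish simultaneously. Indeed, if the angular one vanishes, then $\varphi\ge\varphi_0$ or $k(z)=k'(z)=0$, and in either case the radial one equals 1.

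Let $a$ be the coordinate along the axis through $x_*$ and $x_0$, measured from $x_0$. Let $b\ge0$ be the distance to this axis, and $t=|x-x_0|$. As a function of $(a,b)$, the function $u_1$ is $C^{1,1}$, and smooth near $b=0$. At the origin, $\partial_au_1=0$, $\partial_a^2u_1=k''(z_0)<0$ and $\partial_bu_1<0$. Hence

$$t\,\partial_tu_1=k''(z_0)a^2+b\,\partial_bu_1(0,0)+O(|a|^3+|a|b+b^2)<0$$

for $0<t\le t_0$, if $t_0$ is small.

Let $\zeta$ be smooth and nondecreasing, equal to 0 on $[0,t_0/4]$ and to 1 on $[t_0/2,\infty)$. Let $\beta$ be smooth and nonincreasing, with $\beta'=-1$ on $[0,t_0/2]$ and $\beta=0$ on $[t_0,\infty)$. Define

$$u_0=u_1(x_0)+\zeta(t)\bigl(u_1-u_1(x_0)\bigr)+\beta(t).$$

Then $u_0$ is a constant minus $t$ for $t\le t_0/4$. Also $\partial_tu_0<0$ for $0<t\le t_0$, and $u_0=u_1$ for $t\ge t_0$.

Away from $x_0$, and within the region that we have modified, $u_0$ is a $C^{1,1}$ function of $(a,b)$ with nonvanishing gradient. So $|\nabla u_0|$ is positive and Lipschitz. Near the axis, $u_0$ is the sum of a $C^{1,1}$ function of $x$ and $b\,\partial_bu_0(a,0)$. The coefficient $\partial_bu_0(a,0)$ is smooth and nonpositive. Writing $b$ as a maximum of linear functions shows that this term is semiconcave. Thus $u_0$ is admissible. ∎
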